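\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[nohead]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\medskip\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par}
\numberwithin{equation}{section}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ave}{\operatorname{ave}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{\bf A short proof of the limit theorem for the integrated tail copula estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Einmahl and Zhou (2026) state a functional central limit theorem for an
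estimator of the integrated tail copula of independent data with changing tail
dependence and heteroscedastic margins. We give a short proof, in which the
random thresholds of all the local estimators become indices of a single
empirical process. Under exactly their conditions we obtain their limit process,
after subtracting an explicit deterministic term. This term is negligible for
all bandwidths outside a logarithmic boundary range. It is also negligible
inside that range under a Lipschitz condition, which closes a gap in the
original proof. An example shows that the original statement can fail otherwise.
The theorem is thus proved in every case in which it is true.

\medskip\noindent
\textbf{MSC 2020 subject classifications:} Primary 62G32, 62G20; secondary 60F17.

\medskip\noindent
\textbf{Keywords:} Bracketing, Functional central limit theorem, Heteroscedastic
extremes, Ranks, Tail copula.
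\end{abstract}

\section{Introduction}

The tail copula describes how the largest values of two variables occur
together, and in a long record it need not stay fixed. \citet{EZ}, henceforth
EZ, estimate its integral over time by cutting the sample into a growing number
of blocks and summing the rank-based estimators of the blocks. Their main
result, Theorem~2.1, is a functional central limit theorem for this sum. We
present a shorter way to that theorem.

The model is the following. For each $n$ we observe independent vectors
$(X_i,Y_i)$, $1\le i\le n$, whose laws may depend on $n$. The marginal
distribution functions $F_i$ and $G_i$ are continuous, and $C_i$ is the
distribution function of $(1-F_i(X_i),1-G_i(Y_i))$. There are continuous
distribution functions $F_0,G_0$ with right endpoints $x^*,y^*$, positive
continuous scedasis functions $c_X,c_Y$ on $[0,1]$, and tail copulas
$R(\cdot,\cdot;s)$, $s\in[0,1]$, such that
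\[
\frac{1-F_i(x)}{1-F_0(x)}\to c_X(i/n),\quad
\frac{1-G_i(y)}{1-G_0(y)}\to c_Y(i/n),\quad
\frac{C_i(tu,tv)}{t}\to R(u,v;i/n)
\]
as $x\uparrow x^*$, $y\uparrow y^*$ and $t\downarrow0$, uniformly in $i$, $n$
and bounded $(u,v)$. The quantity to be estimated is
\[
I_R(u,v;s)=\int_0^sR(u,v;w)\,dw .
\]

EZ enclose their estimator between auxiliary ones and split the error into five
terms. They linearize the order statistics of each block through repeated use of
an exponential inequality for empirical processes, treating three regions of
$(u,v)$ separately. Then they apply a bracketing central limit theorem to what
remains. We use a bracketing theorem too, but let it do nearly all the work.
First we subtract from the joint exceedance count a suitable combination of the
two marginal counts. At the random thresholds these marginal counts are known
constants, and after the subtraction the mean depends on the thresholds only to
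second order. It then suffices to know that the thresholds lie within $o(h)$ of
their targets, where $h$ is the block length. All such perturbations together
add only $o(1)$ to the entropy integral, so they can be included in the index
set. No expansion of the order statistics is needed, and no division into
regions.

The proof also shows that the statement in EZ needs a small correction. Within
a block, the changes in the margins interact with those in the tail copula. This
produces a deterministic term $D_n$, which is $O(h^2)$ if
$\partial R/\partial s$ is Lipschitz in $(u,v)$, and $O(h^2\log(1/h))$ in
general. It is lost in the proof of Proposition~3.4 of EZ, where
$\partial R/\partial s$ is treated as constant over a block although its first
two arguments vary with $i$. We keep the conditions of EZ as they are, and prove
that their conclusion holds if and only if $D_n$ is negligible. An example shows
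that this is not automatic.

Several of our devices are borrowed. The block averages of the scedasis
functions and the use of the homogeneity of the partial derivatives of $R$ come
from EZ. Defining thresholds through the pooled distribution of a block appears
in \citet{Drees}, which treats integrated spectral measures. Including an
estimated parameter in the index set is a standard method, see \citet{vdVW07}.
Its combination with moment functions that are insensitive to that parameter is
familiar in semiparametric statistics, see \citet{BCFH}. Square-root bounds for
binomial tails go back to \citet{Oka}. For identically distributed data,
explicit linearization bounds for empirical tail dependence functions are given
in \citet{BCEV}. We know of no other proof of the theorem of EZ.

Section 2 contains the estimators, the conditions and the results. The proofs
are in Section 3 and the example is in Section 4.

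\section{Main Results}

The estimators and the five conditions below are those of EZ.

\subsection{The estimators}

Let $k=k(n)$ and $h=h(n)$ be positive, with $nh$ an integer, and put
$m=\lfloor1/h\rfloor$. The blocks are $I_j=\{i:(j-1)h<i/n\le jh\}$,
$1\le j\le m$. With $X^{(j)}_{1,nh}\le\dots\le X^{(j)}_{nh,nh}$ and
$Y^{(j)}_{1,nh}\le\dots\le Y^{(j)}_{nh,nh}$ the order statistics of block $j$,
the local estimator is
\[
\widehat R_j(u,v)=\frac1{kh}\sum_{i\in I_j}
\ind{X_i>X^{(j)}_{nh-\lfloor khu\rfloor,nh},\ Y_i>Y^{(j)}_{nh-\lfloor khv\rfloor,nh}} .
\]
Let $J_j=((j-1)h,jh]$ for $j<m$ and $J_m=((m-1)h,1]$. Integrating the step
function that equals $\widehat R_j(u,v)$ on $J_j$ gives
\[
\widehat I_R(u,v;s)=h\sum_{j=1}^m\omega_j(s)\widehat R_j(u,v),\qquad
\omega_j(s)=\frac{\operatorname{length}(J_j\cap[0,s])}{h}\in[0,2].
\]

\subsection{Conditions}

Write $R_1,R_2$ for the partial derivatives of $R$ in $u$ and $v$, one-sided on
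the axes, and $R',R''$ for its first two partial derivatives in $s$.

\begin{condition}\label{c1}
For some positive, eventually non-increasing functions $A_X,A_Y$ that vanish at
infinity,
\[
\sup_n\max_{i\le n}\left|\frac{1-F_i(x)}{1-F_0(x)}-c_X(i/n)\right|
=O\left(A_X\left(\frac1{1-F_0(x)}\right)\right),\qquad x\uparrow x^*,
\]
and the same holds with $G_i,G_0,c_Y,A_Y,y^*$.
\end{condition}

\begin{condition}\label{c2}
We have $k\to\infty$, $k/n\to0$, $h\to0$, $kh^3/\log^3n\to\infty$ and $kh^4\to0$.
\end{condition}

\begin{condition}\label{c3}
For every $\tau>0$, the quantities $A_X(n/(k\tau))$, $A_Y(n/(k\tau))$ and
\[
\max_{i\le n}\sup_{0\le u,v\le\tau}
\left|\frac nkC_i\left(\frac{ku}n,\frac{kv}n\right)-R(u,v;i/n)\right|
\]
are $o(k^{-1/2})$.
\end{condition}

\begin{condition}\label{c4}
Both $c_X$ and $c_Y$ are Lipschitz functions.
\end{condition}

\begin{condition}\label{c5}
As functions of $(u,v,s)$, $R_1$ is continuous where $u>0$ and $R_2$ is
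continuous where $v>0$. On $[0,\infty)^2\setminus[0,\frac12)^2$ both are
Lipschitz in $u$ and in $v$, with one constant $K$ for all $s$. The derivative
$R''$ is bounded on bounded sets.
\end{condition}

\subsection{Theorems}

Fix $T>0$, let $S=[0,T]^2\times[0,1]$, and let $\|\cdot\|$ be the supremum norm
on $S$. As usual $R(u,\infty;s)=R(\infty,u;s)=u$. Let $W_I$ be a centered
Gaussian process with
\[
\Cov(W_I(u,v;s),W_I(u',v';s'))=\int_0^{s\wedge s'}R(u\wedge u',v\wedge v';w)\,dw,
\]
where at most one of the first two arguments of $W_I$ may be infinite. The limit
process is
\begin{align*}
L(u,v;s)=W_I(u,v;s)&-\int_0^sR_1(u,v;w)\,W_I(u,\infty;dw)\\
&-\int_0^sR_2(u,v;w)\,W_I(\infty,v;dw).
\end{align*}
Let $\ave_j$ stand for $(nh)^{-1}\sum_{i\in I_j}$. For $i\in I_j$ put
\[
a_i=\frac{nh\,c_X(i/n)}{\sum_{l\in I_j}c_X(l/n)},\qquad
b_i=\frac{nh\,c_Y(i/n)}{\sum_{l\in I_j}c_Y(l/n)},
\]
and define
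\[
D_n(u,v;s)=h\sum_{j=1}^m\omega_j(s)\ave_j
\big[(a_i-1)uR_1(u,v;\tfrac in)+(b_i-1)vR_2(u,v;\tfrac in)\big].
\]

\begin{theorem}\label{main}
Under Conditions \ref{c1}--\ref{c5}, $L$ has a version with continuous paths and
\begin{equation}\label{res}
\sqrt k\,(\widehat I_R-I_R-D_n)\leadsto L
\end{equation}
in $\ell^\infty(S)$, hence also in the Skorokhod space on $S$. In either space,
\begin{equation}\label{ez}
\sqrt k\,(\widehat I_R-I_R)\leadsto L
\end{equation}
holds if and only if $\sqrt k\,\|D_n\|\to0$.
\end{theorem}

The assertion of EZ is \eqref{ez}. The next result, which involves no
probability, describes the size of $D_n$.

\begin{proposition}\label{bias}
Assume Conditions \ref{c1}--\ref{c5}.
\begin{enumerate}
\item[(i)] If $R$ does not depend on $s$, then $D_n=0$ and \eqref{ez} holds.
\item[(ii)] If $R'$ is Lipschitz in $(u,v)$, uniformly in $s$, then
$\|D_n\|=O(h^2)$ and \eqref{ez} holds.
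\item[(iii)] In all cases $\|D_n\|=O(h^2\log(1/h))$. Hence \eqref{ez} holds if
$kh^4\log^2(1/h)\to0$.
\end{enumerate}
\end{proposition}

Part (i) is the null hypothesis of the tests in EZ. Part (ii) includes the form
$R(u,v;s)=f(s)R_0(u,v)$ used in their simulations. Part (iii) includes every
bandwidth $h\asymp k^{-\alpha}$ allowed by Condition~\ref{c2}. In Section~4 we
show that Conditions \ref{c1}--\ref{c5} alone do not imply \eqref{ez}.

\begin{remark}
In place of $kh^3/\log^3n\to\infty$, the proofs use only $kh^3/\log k\to\infty$.
\end{remark}

\section{Proofs}

\subsection{Notations}

Throughout, $n$ is large, $\kappa=kh$, and $M$ is a constant that may change
from one occurrence to the next. All $O$ and $o$ terms have nonrandom bounds
that are uniform in $i$, $j$ and in arguments ranging over bounded sets.
Condition~\ref{c4} gives
\begin{equation}\label{ab}
a_i=1+O(h),\qquad b_i=1+O(h),\qquad \ave_ja_i=\ave_jb_i=1 .
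\end{equation}

A tail copula is the distribution function of a measure on
$[0,\infty]^2\setminus\{(\infty,\infty)\}$ with Lebesgue margins, and it is
concave and homogeneous of order one; see Chapter~6 of \citet{dHF}. So $R_1$ and
$R_2$ take values in $[0,1]$ and depend on $p=(u,v)$ only through
$\phi(p)=u/(u+v)$. At the origin we give $\phi,R_1,R_2$ their values at $(1,1)$,
which affects neither $L$ nor $D_n$. Then
\begin{equation}\label{euler}
R=uR_1+vR_2,\qquad |R_l(p;s)-R_l(q;s)|\le2K|\phi(p)-\phi(q)|,\quad l=1,2.
\end{equation}
The first relation is Euler's identity. For the second, apply
Condition~\ref{c5} along the path from $(t,1-t)$ via $(t',1-t)$ to $(t',1-t')$,
where $t<t'$. It follows that $R_l(p;\cdot)$ is continuous for every $p$, also
on the axes. Since $R$ and $R''$ are bounded on bounded sets, so is $R'$, and
$R$ is Lipschitz there in all three arguments.

We standardize each block by its pooled margins:
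\[
U_i=\frac1\kappa\sum_{l\in I_j}(1-F_l(X_i)),\qquad
V_i=\frac1\kappa\sum_{l\in I_j}(1-G_l(Y_i)),\qquad i\in I_j .
\]
Let $\hat u_j$ be the $\lfloor\kappa u\rfloor$-th smallest of the $U_i$,
$i\in I_j$, with $\hat u_j=0$ if $\kappa u<1$. Define $\hat v_j$ from $v$ and
the $V_i$ in the same way. Finally, put
\[
\rho_{1j}=\ave_j\,a_iR_1(u,v;i/n),\qquad \rho_{2j}=\ave_j\,b_iR_2(u,v;i/n),
\]
and, for $i\in I_j$ and thresholds $x,y\ge0$,
\[
\xi_i(u,v;x,y)=\ind{U_i\le x,V_i\le y}-\rho_{1j}\ind{U_i\le x}-\rho_{2j}\ind{V_i\le y}.
\]
By \eqref{ab} the $\rho_{lj}$ are convex combinations of values of $R_l$. Thus
they lie in $[0,1]$ and are $2K$-Lipschitz in $\phi(u,v)$, and $|\xi_i|\le1$.

\subsection{Three preliminary lemmas}

The lemmas are proved in Section~3.4. The first one describes the standardized
data.

\begin{lemma}\label{lstd}
For $0\le x\le n/k$,
\begin{equation}\label{unif}
\sum_{i\in I_j}\P(U_i\le x)=\sum_{i\in I_j}\P(V_i\le x)=\kappa x .
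\end{equation}
For $x,y\in[0,T+1]$, and also when one of $x,y$ is replaced by $\infty$,
\begin{equation}\label{joint}
\frac nk\,\P(U_i\le x,V_i\le y)=R(a_ix,b_iy;i/n)+o(k^{-1/2}).
\end{equation}
\end{lemma}

The other two are stated on the square-root scale, where they hold uniformly up
to the origin.

\begin{lemma}\label{ltay}
For all $u,v,x,y\ge0$ and $s\in[0,1]$,
\[
|R(x,y;s)-xR_1(u,v;s)-yR_2(u,v;s)|\le M\big[(\sqrt x-\sqrt u)^2+(\sqrt y-\sqrt v)^2\big].
\]
\end{lemma}

\begin{lemma}\label{lthr}
Let $\delta=2\sqrt{(\log k)/\kappa}$. With probability tending to one,
\begin{equation}\label{event}
|\sqrt{\hat u_j}-\sqrt u|\le\delta\quad\text{and}\quad|\sqrt{\hat v_j}-\sqrt v|\le\delta
\qquad\text{for all }j\le m,\ u,v\in[0,T].
\end{equation}
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

Put $\eta=(2\sqrt T+1)\delta$. By Condition~\ref{c2}, $\delta$ and $\eta$ are
$o(h)$. Let $\Theta$ be the set of all sequences
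$\theta=(\theta_{j1},\theta_{j2})_{j\ge1}$ in $[-1,1]^2$. To $z=(u,v,s)\in S$
and $\theta\in\Theta$ we attach the thresholds
\[
x_j=(u+\eta\theta_{j1})\vee0,\qquad y_j=(v+\eta\theta_{j2})\vee0,
\]
and we define
\[
Z_i(z,\theta)=k^{-1/2}\omega_j(s)\,\xi_i(u,v;x_j,y_j)\quad(i\in I_j),\qquad
\G_n=\sum_{j=1}^m\sum_{i\in I_j}(Z_i-\E Z_i).
\]
The following result is proved in the next subsection.

\begin{proposition}\label{clt}
The process $L$ has a continuous version, and $\G_n$ converges weakly in
$\ell^\infty(S\times\Theta)$ to the process $(z,\theta)\mapsto L(z)$.
\end{proposition}

By the continuous mapping theorem, $\G_n(\cdot,0)\leadsto L$ and
$\sup_{z,\theta}|\G_n(z,\theta)-\G_n(z,0)|\to0$ in outer probability. So
\eqref{res} follows if, almost surely on the event \eqref{event}, there is for
each $z$ a $\theta\in\Theta$ with
\begin{equation}\label{goal}
\G_n(z,\theta)=\sqrt k\,(\widehat I_R-I_R-D_n)(z)+o(1).
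\end{equation}
On that event $|\hat u_j-u|\le\eta$ and $|\hat v_j-v|\le\eta$, so we can choose
$\theta$ with $(x_j,y_j)=(\hat u_j,\hat v_j)$ for all $j\le m$. We evaluate the
two functions $\sum Z_i$ and $\sum\E Z_i$ at this index.

By \eqref{unif} and independence, the $U_i$ are almost surely positive and
distinct, and within a block their order is the reverse of that of the $X_i$.
The same holds for the $V_i$ and $Y_i$. Therefore
\begin{equation}\label{ident}
\sum_{i\in I_j}\xi_i(u,v;\hat u_j,\hat v_j)
=\kappa\widehat R_j(u,v)-\lfloor\kappa u\rfloor\rho_{1j}-\lfloor\kappa v\rfloor\rho_{2j}.
\end{equation}
By Euler's identity,
\begin{align*}
h\sum_j\omega_j(s)(u\rho_{1j}+v\rho_{2j})
&=D_n(z)+h\sum_j\omega_j(s)\ave_jR(u,v;i/n)\\
&=D_n(z)+I_R(z)+O(n^{-1}+h^2).
\end{align*}
For the last step, note that the complete blocks in $[0,s]$ give a Riemann sum
with mesh $1/n$ of a Lipschitz function. The rest of $[0,s]$ has length less
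than $h$, and there the integrands differ by $O(h)$. With \eqref{ident} we get
\[
\sum_iZ_i(z,\theta)=\sqrt k\,\big[(\widehat I_R-I_R-D_n)(z)+O(\kappa^{-1}+n^{-1}+h^2)\big],
\]
and the error is $o(1)$ by Condition~\ref{c2}.

For nonrandom $x,y$ with $|\sqrt x-\sqrt u|\le\delta$ and
$|\sqrt y-\sqrt v|\le\delta$, Lemma~\ref{lstd} gives
\begin{multline*}
\frac1\kappa\sum_{i\in I_j}\E\xi_i(u,v;x,y)\\
=\ave_j\big[R(a_ix,b_iy;\tfrac in)-a_ixR_1(u,v;\tfrac in)-b_iyR_2(u,v;\tfrac in)\big]+o(k^{-1/2}).
\end{multline*}
Since $\sqrt{a_ix}-\sqrt u$ and $\sqrt{b_iy}-\sqrt v$ are $O(h)$, the expression
in brackets is $O(h^2)$ by Lemma~\ref{ltay}. Hence the function $\sum\E Z_i$ is
$O(\sqrt k\,h^2)+o(1)=o(1)$ at the chosen index. This proves \eqref{goal}, and
with it \eqref{res}.

Clearly \eqref{ez} follows if $\sqrt k\,\|D_n\|\to0$. Conversely, assume
\eqref{ez} and let $z_n\to z$ in $S$. As $L$ is continuous, the left-hand sides
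of \eqref{res} and \eqref{ez} at $z_n$ both converge in law to $L(z)$. Their
nonrandom difference $\sqrt k\,D_n(z_n)$ must then tend to zero. Since $S$ is
compact, $\sqrt k\,\|D_n\|\to0$.\ \rule{0.5em}{0.5em}

\subsection{Proofs of the lemmas and propositions}

\begin{proof}[Proof of Lemma \ref{lstd}]
The function $\Phi(t)=(n/k)\ave_j(1-F_i(t))$ is continuous and non-increasing,
and $U_i=\Phi(X_i)$. For $0<x<n/k$ let $t$ be the smallest solution of
$\Phi(t)=x$. Then $\{U_i\le x\}=\{X_i\ge t\}$ has probability $1-F_i(t)$.
Summing over $I_j$ gives \eqref{unif}, first for these $x$ and then for the
endpoints by monotonicity.

Now let $0<x\le T+1$. Fix $t_0<x^*$ such that on $[t_0,x^*)$ the bound in
Condition~\ref{c1} applies and all ratios $(1-F_i)/(1-F_0)$ lie in $[1/M,M]$.
Then $\Phi(t_0)\to\infty$ and $\Phi(x^*)=0$, so $t_0<t<x^*$ and
$1-F_0(t)\le M(T+1)k/n$. Conditions \ref{c1} and \ref{c3} now yield
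\[
1-F_i(t)=c_X(i/n)(1-F_0(t))(1+o(k^{-1/2})).
\]
Dividing each side by its block average, we find
$(n/k)\P(U_i\le x)=a_ix+o(k^{-1/2})$. The $V_i$ are treated alike. As
$\P(U_i\le x,V_i\le y)=C_i(\P(U_i\le x),\P(V_i\le y))$, relation \eqref{joint}
follows from Condition~\ref{c3} and the Lipschitz continuity of $R$. It is
trivial if $x=0$ or $y=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{ltay}]
Omit $s$, write $p=(u,v)$, $q=(x,y)$, $\nabla R=(R_1,R_2)$, and let $|\cdot|$ be
the $\ell^1$-norm. Put $e(p,q)=q\cdot\nabla R(p)-R(q)$ and
$\Delta=(\sqrt x-\sqrt u)^2+(\sqrt y-\sqrt v)^2$. If $p=0$ or $q=0$, then
$|e(p,q)|\le|q|\le\Delta$. Otherwise $e(p,q)$ and $e(q,p)$ are nonnegative, by
concavity and Euler's identity, so that
\[
0\le e(p,q)\le e(p,q)+e(q,p)=(q-p)\cdot(\nabla R(p)-\nabla R(q)).
\]
Moreover,
\[
|\phi(p)-\phi(q)|=\frac{|uy-vx|}{|p|\,|q|}\le\frac{|q-p|}{|p|\vee|q|},
\]
and $|q-p|^2\le2\Delta(|p|+|q|)$ by the Cauchy--Schwarz inequality. Hence
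\eqref{euler} gives $e(p,q)\le8K\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lthr}]
Fix $j$ and an integer $1\le r\le\kappa T$, and let $U_{(r)}$ be the $r$-th
smallest $U_i$ in the block. For $0<\mu\le nh$, the number $N$ of $i\in I_j$
with $\kappa U_i\le\mu$ is a sum of independent indicators, with mean $\mu$ by
\eqref{unif}. With $\lambda=\sqrt{r/\mu}$, the inequality $1+t\le e^t$ gives
\[
\E\lambda^{N-r}\le\exp\{\mu(\lambda-1)+r(\lambda^{-1}-1)\}=\exp\{-(\sqrt r-\sqrt\mu)^2\}.
\]
By Markov's inequality this bounds $\P(N\ge r)=\P(\kappa U_{(r)}\le\mu)$ if
$\mu\le r$, and $\P(N<r)=\P(\kappa U_{(r)}>\mu)$ if $\mu\ge r$. Thus
\[
\P\Big(\big|\sqrt{\kappa U_{(r)}}-\sqrt r\big|>\sqrt{2\log k}\Big)\le2k^{-2},
\]
and likewise for the $V_i$. There are at most $kT$ pairs $(j,r)$, so with
probability tending to one none of these events occurs. Replacing
$r=\lfloor\kappa u\rfloor$ by $\kappa u$ changes $\sqrt r$ by at most $1$, and
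$\sqrt{2\log k}+1\le\delta\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{clt}]
We use the bracketing central limit theorem \citep[Theorem 2.11.9]{vdVW} in the
following special case. For each $n$, let the $Z_i$ be finitely many independent
processes on a totally bounded semimetric space $(\mathcal F,d)$, bounded in
absolute value by a constant that tends to zero. For $H\subset\mathcal F$ put
\[
\sigma_n^2(H)=\sum_i\E^*\sup_{f,f'\in H}|Z_i(f)-Z_i(f')|^2,
\]
and let $N_n(\eps)$ be the least number of sets with $\sigma_n^2(H)\le\eps^2$
into which $\mathcal F$ can be partitioned. Suppose that, for every
$\eps_n\downarrow0$,
\begin{equation}\label{brack}
\sup_{d(f,f')<\eps_n}\sigma_n^2(\{f,f'\})\to0,\qquad
\int_0^{\eps_n}\sqrt{\log N_n(\eps)}\,d\eps\to0 .
\end{equation}
Then $\sum_i(Z_i-\E Z_i)$ converges weakly in $\ell^\infty(\mathcal F)$ to a
tight limit, provided that its finite-dimensional distributions converge.

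In our case $|Z_i|\le2/\sqrt k$. On $\mathcal F=S\times\Theta$ let $d$ be the
maximum distance between the vectors $(u,v,s,\phi(u,v))$. This semimetric
ignores $\theta$ and makes $\mathcal F$ totally bounded.

\smallskip\emph{Verification of \eqref{brack}.}
Suppose that each of $s,\phi(u,v),x_1,y_1,\dots,x_m,y_m$ varies by at most
$t\le1$ on $H$. Then $x_j$ and $y_j$ stay in closed intervals $A_j$ and $B_j$ of
length $t$. The oscillations $\alpha_j\le2$ of the $\omega_j(s)$ satisfy
$h\sum_j\alpha_j\le t$. Unless $U_i\in A_j$ or $V_i\in B_j$, the indicators in
$\xi_i$ are constant on $H$. So the oscillation of $\sqrt k\,Z_i$ on $H$ is at
most
\[
(\alpha_j+8Kt)\ind{U_i\wedge V_i\le T+1}+4\cdot\ind{U_i\in A_j\text{ or }V_i\in B_j}.
\]
Squaring and using \eqref{unif}, we obtain
\begin{equation}\label{osc}
\sigma_n^2(H)\le Mh\sum_j(\alpha_j+t)\le Mt .
\end{equation}
The choice $t=\eps_n+2\eta$ gives the first half of \eqref{brack}.

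For the second half, cut the ranges of $u,v,s$ and $\phi(u,v)$ into intervals of
length at most $t/2$. Cut the range of each $\theta_{j1}$ and $\theta_{j2}$,
$j\le m$, into $\lceil4\eta/t\rceil$ equal parts. This partitions $\mathcal F$
into at most $(M/t)^4\lceil4\eta/t\rceil^{2m}$ sets to which \eqref{osc}
applies. Taking $t=\eps^2/M$ gives
\[
\log N_n(\eps)\le8\log(M/\eps)+2m\log\lceil M\eta/\eps^2\rceil .
\]
The last term vanishes for $\eps\ge\sqrt{M\eta}$. Hence the integral in
\eqref{brack} is at most
\[
\int_0^{\eps_n}\sqrt{8\log(M/\eps)}\,d\eps
+\sqrt{2Mm\eta}\int_0^1\sqrt{\log\lceil r^{-2}\rceil}\,dr,
\]
which tends to zero because $m\eta\le\eta/h\to0$.

\smallskip\emph{Finite-dimensional distributions.}
By Lindeberg's theorem it is enough that the covariances converge. For $p=(u,v)$
put
\[
\chi_{p,w}(x,y)=\ind{x\le u,y\le v}-R_1(p;w)\ind{x\le u}-R_2(p;w)\ind{y\le v}.
\]
Realize $W_I$ as the distribution function of a Gaussian white noise with
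intensity $R(dx,dy;w)\,dw$. Then $L(p;s)$ is the integral of
$\chi_{p,w}(x,y)\ind{w\le s}$ with respect to this noise, whence
\[
\Cov(L(p;s),L(p';s'))=\int_0^{s\wedge s'}\Gamma(w)\,dw,\qquad
\Gamma(w)=\int\chi_{p,w}\chi_{p',w}\,dR(\cdot\,;w).
\]
Fix two indices $(p,s,\theta)$ and $(p',s',\theta')$, with corresponding
variables $\xi_i$ and $\xi_i'$. The product $\xi_i\xi_i'$ is a linear
combination of indicators $\ind{U_i\le x,V_i\le y}$, where one of $x,y$ may be
infinite. Uniformly in $w\in J_j$, its coefficients and its finite thresholds
differ by $o(1)$ from those of $\chi_{p,w}\chi_{p',w}$. So \eqref{joint} gives
$(n/k)\E\xi_i\xi_i'=\Gamma(w)+o(1)$. It also shows that $\E\xi_i$ and $\E\xi_i'$
are $O(k/n)$. Therefore
\[
\frac1\kappa\sum_{i\in I_j}\Cov(\xi_i,\xi_i')=\Gamma(w)+o(1),\qquad w\in J_j .
\]
Multiply by $h\omega_j(s)\omega_j(s')$ and sum over $j$. Since
$\omega_j(s)\omega_j(s')=\omega_j(s\wedge s')$ for all but at most one $j$, the
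covariance of $\G_n$ tends to $\int_0^{s\wedge s'}\Gamma(w)\,dw$.

Thus $\G_n$ has a tight limit, whose restriction to $\theta=0$ is a tight
version of $L$. Tight laws on $\ell^\infty(\mathcal F)$ are determined by their
finite-dimensional distributions, so the limit is $(z,\theta)\mapsto L(z)$.
Finally, a tight Gaussian process has continuous paths with respect to its
$L^2$-semimetric \citep[Example 1.5.10]{vdVW}, and $z\mapsto L(z)$ is continuous
in $L^2$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bias}]
Let $g(w)=uR_1(u,v;w)$, where $(u,v)\in[0,T]^2$. By \eqref{ab}, the part of
$D_n$ that contains $R_1$ is bounded by $Mh\sup_{|w-w'|\le h}|g(w)-g(w')|$. The
part with $R_2$ is symmetric. This proves (i).

In case (ii), the function $R(\cdot\,;w)-R(\cdot\,;w')$ is Lipschitz with
constant $M|w-w'|$. Hence $|g(w)-g(w')|\le M|w-w'|$.

For (iii), Lemma~\ref{ltay} and Euler's identity give, for $0<\eps\le1$,
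\[
\eps g(w)=R((1+\eps)u,v;w)-R(u,v;w)+O(\eps^2).
\]
As $R''$ is bounded, $g(w+2\eps)-2g(w+\eps)+g(w)=O(\eps)$. So the slope of the
chord of $g$ over an interval changes by $O(1)$ when the interval is doubled to
the left or to the right. An interval of length $\eps\le1/3$ can be doubled
within $[0,1]$ until its length exceeds $1/3$. This takes $O(\log(1/\eps))$
steps, and the final slope is at most $3T$ in absolute value. Hence
$|g(w+\eps)-g(w)|\le M\eps\log(1/\eps)\le Mh\log(1/h)$ for $\eps\le h$.
\end{proof}

\section{An Example}

We construct a model and sequences $k,h$ that satisfy Conditions
\ref{c1}--\ref{c5} and for which \eqref{ez} fails. Nothing in this section is
needed for the results above.

\subsection{The tail copula}

Take a smooth function $\psi$ with $\psi(x)=x$ for $|x|\le1/4$ and $\psi(x)=0$
for $|x|\ge1/2$. For a small $\beta>0$ put
\[
f(t,s)=t(1-t)+\beta\sum_{l\ge1}4^{-l}\psi\big(2^l(t-\tfrac12)\big)\sin(2^l\pi s)
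\]
and $R(u,v;s)=(u+v)f(\phi(u,v),s)$. For each $t$ only finitely many terms are
nonzero, and $\sum_l|\psi(2^lx)|$ and $\sum_l|\psi''(2^lx)|$ are bounded in $x$.
The series for the first derivatives $f_t$ and $f_s$ converge uniformly. Hence
$f_t$ and $f_s$ are continuous, $f_{ss}$ exists and is bounded, and
$f_t-(1-2t)$ is $M\beta$-Lipschitz in $t$.

For small $\beta$, then, $f(\cdot,s)$ is concave, and it equals $t(1-t)$ near
$0$ and $1$. So $1-f(\cdot,s)$ is a Pickands dependence function and
$R(\cdot,\cdot;s)$ is a tail copula. Since $R_1=f+(1-t)f_t$ and $R_2=f-tf_t$ at
$t=\phi(u,v)$, Condition~\ref{c5} holds. Also $R(1,1;s)=1/2$ and
\[
R_1(1,1;s)=\tfrac14+\tfrac\beta2\,g(s),\qquad g(s)=\sum_{l\ge1}2^{-l}\sin(2^l\pi s).
\]
The continuous function $g$ has a finite derivative nowhere \citep{Hardy}, so
its total variation is infinite. On an interval of length $h$ it is within
$O(h)$ of its chord. Indeed, the terms with $2^l>1/h$ sum to $O(h)$, and the sum
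of the others has second derivative $O(1/h)$.

\subsection{The scedasis functions}

Let $h=\lfloor n^{7/8}\rfloor/n$, so that $h=1/m$ when $n=m^8$. For these $n$
consider the bounded linear functionals
\[
\Lambda_m(\gamma)=\frac1h\sum_{j=1}^m\ave_j\big[(\gamma(i/n)-\bar\gamma_j)\,g(i/n)\big],
\qquad\bar\gamma_j=\ave_j\gamma(i/n),
\]
on the Banach space of Lipschitz functions $\gamma$ on $[0,1]$ with
$\gamma(0)=0$. Put $d_j=g(jh)-g((j-1)h)$, and let $\gamma_m$ be the element of
this space with slope $\operatorname{sign}(d_j)$ on $J_j$. Its norm is at most
one. The points $i/n$ of a block have variance $(h^2-n^{-2})/12$, so replacing
$g$ by its chords gives
\[
\Lambda_m(\gamma_m)=\frac{1+o(1)}{12}\sum_{j=1}^m|d_j|+O(1)\to\infty .
\]
By the uniform boundedness principle there is a fixed Lipschitz function
$\gamma$ with $|\Lambda_m(\gamma)|\to\infty$ along a subsequence.

Take $c_X=e^\gamma$ and $c_Y=1$, which satisfy Condition~\ref{c4}. Then $b_i=1$
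and $a_i-1=\gamma(i/n)-\bar\gamma_j+O(h^2)$. Thus, for $n=m^8$,
\begin{equation}\label{dn}
D_n(1,1;1)=\tfrac\beta2\,h^2\Lambda_m(\gamma)+O(h^2).
\end{equation}
The bound in Proposition~\ref{bias}(iii), whose proof uses only Conditions
\ref{c4} and \ref{c5}, shows that $\Lambda_m(\gamma)=O(\log m)$.

\subsection{The data and the choice of $k$}

Let $k=\lceil m^4/|\Lambda_m(\gamma)|\rceil$ if $n=m^8$ with $m$ in the
subsequence, and $k=\lceil\sqrt n/\log n\rceil$ for all other $n>1$. Then
$k=o(\sqrt n)$, $k\ge\sqrt n/(M\log n)$ and $h\sim n^{-1/8}$, so
Condition~\ref{c2} holds.

For $x>0$ let $1-F_i(x)=1\wedge(c_X(i/n)/x)$, and let $F_0$, $G_0$ and all $G_i$
have the tail $1\wedge(1/x)$. Condition~\ref{c1} holds with
$A_X(t)=A_Y(t)=1/t$. On $[0,1]^2$ define
\[
C_i(x,y)=R(x,y;\tfrac in)+2\big(x-R(x,1;\tfrac in)\big)\big(y-R(1,y;\tfrac in)\big).
\]
Both terms are distribution functions of measures, and their sum has uniform
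margins because $R(1,1;s)=1/2$. So $C_i$ is a copula. As
$|C_i(x,y)-R(x,y;i/n)|\le2xy$ and $k^{3/2}/n\to0$, Condition~\ref{c3} holds too.

All the conditions are therefore met. Yet by \eqref{dn}, along the subsequence,
\[
\sqrt k\,|D_n(1,1;1)|\sim\tfrac\beta2\,|\Lambda_m(\gamma)|^{1/2}\to\infty .
\]
Since $D_n(T,T;1)=TD_n(1,1;1)$, Theorem~\ref{main} shows that
$\sqrt k\,(\widehat I_R-I_R)(T,T;1)$ is not bounded in probability, for any
$T>0$. Hence $D_n$ cannot in general be omitted from \eqref{res}.

\end{document}
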